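# A short proof that structural liveness of immediate observation nets is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jančar and Valůšek proved that structural liveness is PSPACE-hard for ordinary immediate observation nets and in PSPACE for branching immediate multi-observation nets. They also bounded the token counts that matter for liveness. We give a short proof of all these results, with the same or better bounds. The upper bounds rest on two elementary lemmas, proved directly for weighted nets. The only outside result used is Savitch's theorem.

## 1. The theorem

A *net* has a set $P$ of $n\ge1$ places and finitely many transitions $t$, each with vectors $\mathrm{pre}(t),\mathrm{post}(t)\in\mathbb N^P$. A *marking* $M\in\mathbb N^P$ *enables* $t$ if $M\ge \mathrm{pre}(t)$. Firing $t$ is then the *step* $M\to M-\mathrm{pre}(t)+\mathrm{post}(t)$. A *run* is a finite sequence of consecutive steps, and $\to^*$ denotes reachability.

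A transition is *dead* at $M$ if no marking reachable from $M$ enables it. It is *live* at $M$ if it is dead at no marking reachable from $M$. A marking is *live* if all transitions are live at it. A net is *structurally live* if it has a live marking.

We identify a place with its unit vector, and write $M(Q)=\sum_{q\in Q}M(q)$ and $|M|=M(P)$. The marking $M\wedge k$ has entries $\min(M(q),k)$. The marking $M[p:=k]$ is $M$ with its entry at $p$ replaced by $k$.

We say that $t$ *removes* the tokens $(\mathrm{pre}(t)-\mathrm{post}(t))^+$ and *creates* the tokens $(\mathrm{post}(t)-\mathrm{pre}(t))^+$, where $^+$ is the positive part. The other tokens that it needs are only observed. A net is:

- **BIMO** (branching immediate multi-observation) if every transition removes at most one token;
- **BIO** if it is BIMO and $|\mathrm{pre}(t)|\le2$ for all $t$;
- **IMO** if it is BIMO and $|\mathrm{pre}(t)|=|\mathrm{post}(t)|$ for all $t$, so that a step moves one token or changes nothing;
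- **IO** if it is both BIO and IMO;
- **ordinary** if all entries of all $\mathrm{pre}(t)$ and $\mathrm{post}(t)$ are at most 1.

Let $w\ge1$ be an integer bounding the entries of all the vectors $\mathrm{pre}(t)$. Thus **enabling depends only on $M\wedge w$**. Put $K=2wn-1$.

**Theorem.**

- **(a)** In a BIMO net, $M$ is live if and only if $M\wedge K$ is live.
- **(b)** In a BIMO net, if $M$ is live, then so is $M\wedge wn$.
- **(c)** A structurally live IMO net has a live marking with at most $w$ tokens on each place.
- **(d)** Liveness and structural liveness of BIMO nets are in PSPACE, with numbers written in binary.
- **(e)** Structural liveness of ordinary IO nets is PSPACE-hard.

### Previous work

These are the results of Jančar and Valůšek [3, §2.3]. Parts (a)–(c) give every entry of their Table 1, since we can take $w=1$ for ordinary nets and $w=2$ for IO nets.

Esparza, Raskin and Weil-Kennedy [1] introduced IO nets and proved that their liveness problem is PSPACE-complete. Their results also imply (d) for IO nets. The same authors [2] proved that reachability in BIO nets is PSPACE-complete. According to [3, §2.3], PSPACE membership for BIMO nets also follows from the general theory in Weil-Kennedy's thesis [5], with weaker token bounds. For general conservative nets, structural liveness is EXPSPACE-complete [4].

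The only earlier proof of the full theorem that I know is the one in [3].

### What is new

The main simplification is Lemma 2, which supplies a small witness of non-liveness. In [3, §§4–5], the witness is obtained by separating dead from live transitions and using Dickson's lemma to reach a self-coverable marking with as many marked places as possible. A case analysis of the "rich" and "poor" strongly connected components of an auxiliary net follows. We show that **the maximality condition alone suffices**, by counting tokens along a minimal run.

The other parts also become shorter:

- In Lemma 1, one reassignment of tokens per place replaces the causality forest and the computed firing multiplicities of [3, §6.1].
- The reduction from weighted to ordinary nets [3, §7] is not needed.
- The hardness reduction needs no gadget to verify that the initial configuration has been restored.

There is also a small gain in strength. In [3], $w$ bounds output weights as well as input weights. Here output weights play no role, so for all BIO nets the bounds in (a) and (b) are at most $4n-1$ and $2n$.

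Several ideas are borrowed. Keeping a place occupied from the first arrival to the last departure comes from the pruning and replacement arguments of [1, 2] and from [3]. The red and black tokens, maximising the number of marked places, and deleting the last step that feeds a place appear in [3]. The reduction uses writing by observation and a free mode after acceptance, as in [1, 3], and moves surplus tokens in lockstep, as in [3].

## 2. Two lemmas

In Sections 2–4 all nets are BIMO. The first lemma changes the number of tokens on a well-filled place without changing the outcome of a run on a set $Q$.

**Lemma 1.** *Let $M\to^*X$, let $Q\subseteq P$, and put $b=X(Q)$. Suppose that $M(p)>b$ and $k\ge\min(M(p),\,b+wn)$. Then $M[p:=k]\to^*X'$ for some $X'\ge X\wedge w$ that equals $X$ on $Q$.*

*Proof.* Fix a run from $M$ to $X$ and give its tokens identities. A token stays on one place until it is removed. The tokens created by a step are the *children* of the token it removes, if there is one. Each token descends from at most one initial token, where a token counts as its own descendant.

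At most $b$ initial tokens have a descendant on $Q$ in $X$. Choose $M(p)-b$ initial tokens on $p$ that have none. Colour them and their descendants red, and colour all other tokens black.

We replay the run from $M[p:=k]$. This marking consists of the initial black tokens and $k-b$ further tokens on $p$, called *followers*. Each follower will be assigned to a red token of the original run on the same place. The rules are:

- A step that removes no red token is replayed once, acting on the black tokens as before.
- A step that removes a red token $r$ is replayed once for each follower of $r$, possibly zero times. Each firing removes that follower and creates one follower for each child of $r$.

If all these firings are enabled, the final marking $X'$ consists of the black tokens of $X$ and followers of the red tokens of $X$. It therefore equals $X$ on $Q$.

Call a token *idle* at a step if it is present both before and after the step (in the replay, before and after the whole block of firings). Apart from the token it removes, a step needs only idle tokens, and at most $w$ per place. So all firings are enabled if we arrange the following.

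> $(*)$ If a place has $j$ idle red tokens at some step, then it has at least $\min(j,w)$ idle followers at that step of the replay.

Applied to an appended step that does nothing, $(*)$ also gives $X'\ge X\wedge w$.

If $k\ge M(p)$, give every initial red token at least one follower. Then every red token has a follower throughout its life, and $(*)$ holds.

Otherwise there are at least $wn$ initial followers. For each place $q$ that ever holds a red token, let $f_q$ be a red token on $q$ that appears first, and let $l_q$ be one that survives longest. Reserve $w$ initial followers for $q$, using disjoint sets for different places, and assign them to the initial ancestor of $f_q$. Assign the unreserved followers to any initial red token.

When $f_q$ appears, exactly $w$ of its followers descend from those reserved for $q$. **Reassign these $w$ followers to $l_q$.** They stay on $q$ until $l_q$ is removed, if it ever is. Hence they are idle whenever a red token on $q$ is idle, and $(*)$ holds. ∎

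**Corollary.** *A transition is dead at $M$ if and only if it is dead at $M\wedge wn$.*

*Proof.* Suppose that a run from $M$ ends in a marking enabling $t$. Lemma 1 with $Q=\emptyset$ lets us lower the entries above $wn$ to $wn$, one at a time, and still have such a run. Conversely, adding tokens disables nothing. ∎

Put $h(M)=|M\wedge w|$. Call $X$ *saturated* if $h(Y)\le h(X)$ whenever $X\to^*Y$. Since $h\le wn$, every marking can reach a saturated one.

**Lemma 2.** *Let $t$ be dead at a saturated marking $X$, and let $Q=\{q:X(q)\le w\}$. Then $t$ is dead at every marking that equals $X$ on $Q$.*

*Proof.* Suppose not. Delete the places outside $Q$, and let $x$ be the restriction of $X$ to $Q$. Deleting places disables nothing, so $t$ is not dead at $x$ in the smaller net.

Call a marking $y$ of this net *good* if it enables $t$ or satisfies $h(y)>|x|$. Goodness is upward closed and depends only on $y\wedge w$.

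Allow *lossy* runs, in which a step may omit any of the tokens it would create. Among the lossy runs from $x$ to a good marking, choose one that minimises the number of steps plus the number of created tokens. Let $y$ be its last marking. Minimality gives three facts.

1. *Every step creates a token.* Otherwise delete that step. No later marking decreases.
2. *$y(q)\le w$ for all $q\in Q$.* Otherwise $y(q)>w\ge x(q)$, so there is a last step that creates a token on $q$. After it, $q$ always holds more than $w$ tokens, so that token can be omitted.
3. *$|y|\le|x|+1$.* Otherwise $h(y)=|y|\ge|x|+2$ by fact 2, and a token created by the last step can be omitted.

A step removes at most one token. By fact 1, no step decreases the number of tokens on $Q$, and every step that removes nothing from $Q$ increases it. By fact 3, there is at most one step of the latter kind.

Now fire the same transitions from $X$ in the original net, without omissions. On $Q$, the markings dominate those of the lossy run. Each place outside $Q$ starts with more than $w$ tokens and loses at most one. So every step is enabled, and the last marking $Y$ is at least $y$ on $Q$ and at least $w$ elsewhere. Since $y$ is good, either $Y$ enables $t$, or
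$$h(Y)>|x|+w(n-|Q|)=h(X).$$
Both contradict the hypotheses. ∎

## 3. Proof of (a), (b) and (d)

**Claim.** *If $M$ is not live, $M(p)\ge wn$, and $k\ge\min(M(p),K)$, then $M[p:=k]$ is not live.*

From $M$, reach a marking at which some $t$ is dead, and continue to a saturated marking $X$. Take $Q$ as in Lemma 2. Since $X$ does not enable $t$, we have
$$b=X(Q)\le h(X)<wn.$$
Thus $M(p)>b$ and $b+wn\le K$. By Lemma 1, $M[p:=k]$ reaches a marking that equals $X$ on $Q$. By Lemma 2, $t$ is dead there. This proves the claim.

**Parts (a) and (b).** By the claim, non-liveness survives raising an entry that is at least $wn$, and it survives lowering an entry to $K$. Changing one entry at a time gives (b) and, since $K\ge wn$, also (a). ∎

**Part (d).** Let $G$ be the graph on $\{0,\dots,K\}^P$ with an edge from $M\wedge K$ to $M'\wedge K$ for every step $M\to M'$. A step removes at most one token, so the markings $M$ with entries at most $K+1$ already give all edges. Hence edges can be tested in polynomial space. By Savitch's theorem (NPSPACE = PSPACE) [6], so can reachability in $G$.

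Every run projects to a path of $G$. The properties "$t$ is dead at $M$" and "$M$ is live" are preserved by steps, and by the Corollary and (a) they depend only on $M\wedge K$. So they are preserved along the edges of $G$. It follows that:

- $t$ is dead at $M$ if and only if no vertex reachable from $M\wedge K$ enables $t$;
- $M$ is live if and only if no transition is dead at any vertex reachable from $M\wedge K$.

Both conditions can be checked in polynomial space by enumerating vertices. By (a), the net is structurally live if and only if some vertex is live. ∎

*Remark.* Lemma 1 alone suffices for (d). If $t$ is dead at any marking $X$, the Corollary gives the conclusion of Lemma 2 for $Q=\{q:X(q)<wn\}$. Then $b<wn^2$, and the same argument works with the cutoff $wn^2+wn$ in place of $K$.

## 4. Proof of (c)

Take a live marking with the fewest tokens. Steps of an IMO net preserve the number of tokens, so its reachability graph is finite. In a bottom strongly connected component of this graph, choose $M$ with $h(M)$ maximal. Then $M$ is live and saturated, and every run from $M$ can be extended to return to $M$.

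Suppose that $M(p)>w$ for some $p$. Put
$$B=M-p,\qquad C=\{q\in P: M\to^*B+q\}.$$
Then $p\in C$, and $B$ is not live, by minimality. For $q\in C$, the marking $B+q$ is live. Moreover $B(q)\ge w$, since $h(B+q)\le h(M)=h(B)$.

**Tokens never leave $C$.** Let a transition $u$ move a token from $s\in C$ to $d$. Consider the runs from $M$ that visit a marking enabling $u$ and end in a marking of the form $B+q$. There is one with $q=p$. Take a shortest one, over all $q$.

Suppose that some step moves a token onto $q$, and that the last such step takes it from $q'$. After that step, $q$ always holds at least $B(q)+1>w$ tokens. Delete the step. Each later marking loses a token on $q$ and gains one on $q'$, so it still enables everything it did. This gives a shorter run of the same kind, ending in $B+q'$, which is impossible.

So no step moves a token onto $q$. Then $B(q)+1\le M(q)$, which forces $q=p$, and $p$ holds $M(p)>w$ tokens throughout. Taking one of them away gives a run $B\to^*Y\to^*B$ in which $Y$ enables $u$. Hence
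$$M\to^*B+s\to^*Y+s\to Y+d\to^*B+d,$$
so $d\in C$.

**The extra token is not needed.** Since $B$ is not live, it reaches a saturated marking $X$ at which some $t$ is dead. For $q\in C$, the marking $X+q$ is reachable from $B+q$ and is therefore live. By Lemma 2, this forces $X(q)\le w$. But tokens never leave $C$, so $X(C)\ge B(C)\ge w|C|$. Thus $X(q)=w$ for all $q\in C$.

Take a run from $X+p$ to a marking enabling $t$. Delete all steps that move a token within $C$, and start from $X$ instead. The counts outside $C$ are unchanged, and those in $C$ never fall below $w$. So this is a run from $X$ to a marking enabling $t$, a contradiction.

Hence $M(p)\le w$ for all $p$. ∎

## 5. Proof of (e)

Fix a language in PSPACE and a deterministic Turing machine that decides it using polynomially many tape cells, each holding one bit.

**The program.** Given an input, build a Boolean program with variables $x_1,\dots,x_m$ for the tape cells and one further variable $z$. The location *rej* has no instruction. Every other location has one instruction, of one of the forms
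$$x:=b;\ \textbf{goto }\ell'\qquad\text{or}\qquad\textbf{if }x\textbf{ then goto }\ell_1\textbf{ else goto }\ell_0,$$
where $b\in\{0,1\}$.

At the location *start*, the program sets $z:=0$. It then writes the initial tape contents into all the $x_i$ and simulates the machine, keeping the state and head position in its location. It arrives at *acc* or *rej* according to the answer. The instruction at *acc* is $z:=1;$ **goto** *start*. No other instruction mentions $z$.

For every $i$ and $b$, we also add a *spare* location with the instruction $x_i:=b;$ **goto** *rej*. The program never visits these. It has polynomial size.

**The net.** The places are the locations, together with $(x,0)$ and $(x,1)$ for each variable $x$. Write $s\xrightarrow{o}d$ for the transition with $\mathrm{pre}=s+o$ and $\mathrm{post}=d+o$. The transitions are:

- for an assignment at $\ell$, the transitions $(x,1-b)\xrightarrow{\ell}(x,b)$ and $\ell\xrightarrow{(x,b)}\ell'$;
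- for a test at $\ell$, the transitions $\ell\xrightarrow{(x,b)}\ell_b$ for $b=0,1$;
- for all distinct locations $\ell,\ell'$, the *jump* $\ell\xrightarrow{(z,1)}\ell'$.

This is an ordinary IO net, computable in polynomial time. Steps preserve the number of tokens on locations, which we call *control tokens*, and the number of tokens of each variable.

**If the machine accepts, the net is structurally live.** Consider the markings with one control token and one token per variable. They are closed under steps, and we read them as program configurations. Start from one with $z=1$.

The value of $z$ can change to 0 only when control is at *start*. Jumps are then disabled, and the net executes the program deterministically until it sets $z:=1$ at *acc*. So every reachable marking can reach one with $z=1$.

While $z=1$, we can give the $x_i$ any values by jumping to spare locations, and then jump to any location. In this way we can enable any transition that does not need $(z,0)$. The two transitions that do need it fire in the execution from *start*. So the initial marking is live.

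**If the machine rejects, no marking is live.** Suppose that $M$ is live. Then every variable has at least one token, and we can reach a marking that enables a jump. From there, move all control tokens to *start* by jumps.

Now execute the program with the tokens in lockstep. At an assignment $x:=b$, move all tokens of $x$ to $(x,b)$ and then advance all control tokens. At a test, send all control tokens along the branch that the program takes. This is possible because every variable is assigned before it is tested.

We end with all control tokens on *rej* and with $(z,1)$ empty. No jump is enabled, and every other transition needs a control token outside *rej*. So all transitions are dead, contradicting the liveness of $M$. ∎
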